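\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\pyr}{\operatorname{pyr}}
\newcommand{\conv}{\operatorname{conv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title[Wedges and psd-minimal $4$-polytopes]{Wedges and the Classification of\\
Psd-Minimal $4$-Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $d$-polytope is psd-minimal if it is a linear image of an affine section of the
cone of positive semidefinite matrices of size $d+1$. Gouveia, Pashkovich, Robinson
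and Thomas showed that there are exactly $31$ combinatorial classes of psd-minimal
$4$-polytopes. We give a short proof of this theorem that needs neither an
enumeration of diagrams nor a computer. It also explains the list: up to duality,
every psd-minimal $4$-polytope has the combinatorial type of a wedge over a
$3$-polytope or of the hypersimplex. The main tool is a criterion that recognizes a
psd-minimal polytope as a wedge from a single edge.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{positive semidefinite (psd) rank} of a polytope $P$ is the least $k$ such
that $P$ is a linear image of an affine section of the cone of real $k\times k$ psd
matrices \cite{GPT}. Gouveia, Robinson and Thomas \cite{GRT} proved that a
$d$-polytope has psd rank at least $d+1$. The polytopes attaining this bound are
called \emph{psd-minimal}, and the same paper determines them for $d\le 3$.

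Psd-minimality can be read off the \emph{slack matrix} of $P$. Its rows are indexed
by the vertices and its columns by the facets, and its $(v,F)$ entry is the value at
$v$ of an affine function that is nonnegative on $P$ and vanishes there exactly on
$F$. Its column space consists of the affine functions on the vertices, so it has
rank $d+1$. The following criterion is the only fact about psd rank that we use.

\begin{theorem}[{\cite[Theorem~3.5]{GRT}}]\label{thm:root}
A $d$-polytope, $d\ge1$, is psd-minimal if and only if its slack matrix is the
entrywise square of a real matrix of rank $d+1$.
\end{theorem}

Our subject is the main theorem of Gouveia, Pashkovich, Robinson and Thomas.

\begin{theorem}[{\cite[Theorem~4.1]{GPRT}}]\label{thm:main}
The psd-minimal $4$-polytopes fall into exactly $31$ combinatorial classes.
\end{theorem}

The proof in \cite{GPRT}, which is the only one we know of, first restricts how two
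facets can meet, using computer algebra for octahedral facets. It then takes each of
six possible facets in turn, enumerates the ways to surround it, and completes the
resulting pictures to Schlegel diagrams. Existence is shown by a table of $31$
realizations, each to be checked against Theorem~\ref{thm:root}. See \cite{Thomas}
for a survey.

\subsection{Contribution}

We replace this enumeration by a structure theorem. Call two adjacent vertices
\emph{twins} if each lies on exactly one facet that misses the other. We prove three
statements about the combinatorial type of a psd-minimal $4$-polytope $P$.
\begin{enumerate}
\item If $P$ has twins, then it is a wedge over a $3$-polytope.
\item If $P$ has a quadrilateral face, then $P$ or its polar $P^\circ$ has twins.
\item If neither $P$ nor $P^\circ$ has twins, then one of them is the hypersimplex.
\end{enumerate}
The classification is thereby reduced to looking at the faces of six $3$-polytopes,
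and one block matrix realizes all the resulting wedges. The proof of (3) also
excludes a nine-vertex polytope that the enumeration in \cite{GPRT} appears to pass
over (Remark~\ref{rem:nine}).

Several ingredients come from earlier work. The obstructions in
Section~\ref{sec:parity} are essentially those of \cite[Sections~2, 3 and~7.1]{GPRT}.
We derive all of them by hand from Lemma~\ref{lem:four}, which refines the trinomial
argument used there for polygons. The edge labels in Section~\ref{sec:notwins} play
the role of the angle markings of \cite[Sections~4.3 and~4.4]{GPRT}. Wedges are
classical \cite{KW}; they are among McMullen's subdirect products \cite{McMullen},
and wedges over facets are studied through slack matrices in \cite{BGT}. To our
knowledge, the reduction of the classification to wedges by means of twins is new.

\subsection{Organization}

Section~\ref{sec:parity} contains the obstructions. Statements (1) and (2) are proved
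in Section~\ref{sec:wedges}, and statement (3) in Section~\ref{sec:notwins}. In
Section~\ref{sec:classes} we list, realize and count the classes.

\subsection{Roots of slack matrices}

From now on a slack matrix may have its rows and columns multiplied by positive
numbers. A \emph{root} of a $d$-polytope $P$ is a real matrix $M$ of rank $d+1$ whose
entrywise square $M^{\circ2}$ is a slack matrix of $P$. By Theorem~\ref{thm:root},
$P$ is psd-minimal exactly when it has a root. To \emph{scale} a row or a column is
to multiply it by a nonzero real number; this takes roots to roots.

\begin{lemma}\label{lem:rank}
A real matrix with the zero pattern of a slack matrix of a $d$-polytope has rank at
least $d+1$. If its rank is $d+1$, then the rows of the vertices of any $k$-face span
a space of dimension $k+1$.
\end{lemma}

\begin{proof}
If $G\subsetneq G'$ are faces, some facet contains $G$ but not $G'$. Its column shows
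that the rows of $G'$ span a larger space than those of $G$. Now use a maximal chain
of faces, from the empty face to the polytope, through the given face.
\end{proof}

A slack matrix of a facet of $P$ is a submatrix of a slack matrix of $P$, and by
Lemma~\ref{lem:rank} the corresponding submatrix of a root is a root. The transpose
of a root of $P$ is a root of $P^\circ$. Hence, as noted in \cite{GRT},
psd-minimality passes to facets and to polars.

Names of polytopes refer to combinatorial types. Thus a \emph{square} is any
quadrilateral, a \emph{prism} is a triangular prism, and a \emph{bisimplex} is a
bipyramid over a triangle, with two \emph{apexes} and three \emph{equatorial}
vertices. We write $P/v$ for the vertex figure of $P$ at $v$.

\section{Parity obstructions to psd-minimality}\label{sec:parity}

All our obstructions rest on the fact that an unordered pair of numbers is determined
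by its sum and its sum of squares.

\begin{lemma}\label{lem:four}
Let $N$ be a real matrix with four rows such that $N$ and $N^{\circ2}$ have rank at
most three. Suppose that $N$ has columns with supports $\{1,2\}$, $\{2,3\}$ and
$\{3,4\}$. Then, after scaling rows, every column has the form $(s,s,t,t)$ or
$(s,t,t,s)$. In particular, every column has an even number of zeros.
\end{lemma}

\begin{proof}
Scale the rows so that the three given columns are multiples of $(1,1,0,0)$,
$(0,1,1,0)$ and $(0,0,1,1)$. The same is then true of their squares, so these three
vectors span the column spaces of both $N$ and $N^{\circ2}$. Every column $z$ of $N$
therefore satisfies
\[
z_1+z_3=z_2+z_4,\qquad z_1^2+z_3^2=z_2^2+z_4^2 .
\]
Hence $(z_1,z_3)$ equals $(z_2,z_4)$ or $(z_4,z_2)$.
\end{proof}

\subsection{Squares}

The next statement corresponds to \cite[Proposition~2.4 and Lemmas~3.2, 3.3
and~3.6]{GPRT}.

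\begin{corollary}\label{cor:parity}
Let $P$ be a psd-minimal polytope.
\begin{enumerate}
\item[(a)] Every $2$-face of $P$ is a triangle or a square, and every facet contains
an even number of the vertices of each square.
\item[(b)] If $\dim P=4$, then every edge lies in three or four facets. In the second
case, every vertex of $P$ lies in an even number of these four facets.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $v_1,v_2,v_3,v_4$ be distinct consecutive vertices of a $2$-face $R$, and consider
their rows in a root. Facets meeting $R$ in the edges $v_3v_4$, $v_2v_3$ and $v_1v_2$
give columns with supports $\{v_2,v_1\}$, $\{v_1,v_4\}$ and $\{v_4,v_3\}$. By
Lemmas~\ref{lem:rank} and~\ref{lem:four}, every facet contains an even number of
$v_1,\dots,v_4$. If $v_4$ were followed by a fifth vertex $v_5$, a facet meeting $R$
in $v_4v_5$ would contain just one. This proves (a), and (b) is (a) for $P^\circ$.
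\end{proof}

If $u,v,v',u'$ are the vertices of a square in cyclic order, then by (a) a facet that
contains $u$ but not $v$ meets the square in the edge $uu'$. By symmetry,
\begin{equation}\label{eq:parallel}
\text{a facet contains $u$ but not $v$ if and only if it contains $u'$ but not $v'$.}
\end{equation}

\subsection{Octahedra}

Let $O$ be an octahedral facet of a $4$-polytope, with diagonals $x_1y_1$, $x_2y_2$
and $x_3y_3$. For $I\subseteq\{1,2,3\}$, let $F_I$ be the facet that meets $O$ in the
triangle with vertices $y_i$ $(i\in I)$ and $x_i$ $(i\notin I)$. We use the same
letter for a vertex and its row.

Part (a) below is \cite[Lemma~3.4]{GPRT}. Part (b) is a form of the biplanarity
condition of \cite[Theorem~4.8]{GRT}; compare \cite[Proposition~7.1]{GPRT}.

\begin{lemma}\label{lem:oct}
Let $P$ be a $4$-polytope with a root $M$ and an octahedral facet $O$.
\begin{enumerate}
\item[(a)] No facet of $P$ meets $O$ in a single vertex.
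\item[(b)] After renumbering the diagonals and scaling rows and columns, $M$ has the
following submatrix for some $r\ne0$:
\end{enumerate}
\begin{equation}\label{eq:oct}
\begin{array}{c|cccccccc}
 &F_\emptyset&F_1&F_2&F_3&F_{12}&F_{13}&F_{23}&F_{123}\\ \hline
x_1&0&1&0&0&1&1&0&1\\
y_1&1&0&1&1&0&0&1&0\\
x_2&0&0&1&0&1&0&1&1\\
y_2&1&1&0&1&0&1&0&0\\
x_3&0&0&0&1&0&1&r&r\\
y_3&1&1&r&0&r&0&0&0
\end{array}
\end{equation}
\end{lemma}

\begin{proof}
Call two diagonals \emph{linked} if their four rows are linearly dependent in both
$M$ and $M^{\circ2}$. We claim that each diagonal, say $x_1y_1$, is linked to another.

Let $\pi$ restrict a row to the columns $F_\emptyset,F_2,F_{23},F_3$, in this order.
Then $\pi(x_1)=0$, while $\pi(y_3),\pi(x_2),\pi(x_3),\pi(y_2)$ have supports
$\{1,2\},\{2,3\},\{3,4\},\{4,1\}$. In both $M$ and $M^{\circ2}$ the rows of $O$ span a
space of dimension four. So on that space $\pi$ has rank three, and its kernel is
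spanned by $x_1$. By the transpose of Lemma~\ref{lem:four}, we may scale the four
columns of $M$ so that all six restricted rows have the form $(s,s,t,t)$ or
$(s,t,t,s)$. If $\pi(y_1)$ has the first form, it is a combination of $\pi(x_3)$ and
$\pi(y_3)$, both before and after squaring. Then $y_1$ is a combination of
$x_1,x_3,y_3$ in both matrices. If it has the second form, the same holds with
$x_1,x_2,y_2$. This proves the claim.

If $x_iy_i$ and $x_jy_j$ are linked, then Lemma~\ref{lem:four} applies to the rows
$x_i,x_j,y_i,y_j$ of $M$, since the required supports occur among the columns $F_I$.
So no facet contains exactly one of these four vertices, and (a) follows.

By the claim, some diagonal is linked to both others; let it be $x_2y_2$. Apply
Lemma~\ref{lem:four} to $x_1,x_2,y_1,y_2$. In each column $F_I$ these rows now have
two equal nonzero entries, and scaling columns gives the first four rows of
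\eqref{eq:oct}. Next apply the lemma to $x_2,x_3,y_2,y_3$, normalizing the multiplier
of $y_2$ to be $1$ and calling that of $x_2$ $r$. After scaling only $x_3$ and $y_3$,
the vectors $rx_2,x_3,y_2,y_3$ have two equal nonzero entries in each column $F_I$.
This gives the last two rows.
\end{proof}

\section{Twins and wedges}\label{sec:wedges}

\subsection{Recognizing a wedge}

\begin{definition}
Let $Q$ be a polytope and $E\neq Q$ a face, possibly empty. Choose an affine function
$h$ that is nonnegative on $Q$ and vanishes there exactly on $E$. The \emph{wedge}
over $Q$ at $E$ is
\[
W(Q,E)=\{(x,t): x\in Q,\ 0\le t\le h(x)\}.
\]
\end{definition}

The vertices of the wedge are $(v,0)$ and $(v,h(v))$ for the vertices $v$ of $Q$, and
these two coincide when $v\in E$. Its facets are a \emph{bottom} and a \emph{top} copy
of $Q$, which meet in $E$, and one \emph{side} facet over each facet of $Q$ other than
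$E$. The combinatorial type depends only on that of the pair $(Q,E)$, and
$W(Q,\emptyset)$ has the type of $Q\times[0,1]$.

\begin{example}\label{ex:polygons}
The wedges over a triangle at the empty face, a vertex and an edge are the prism, the
square pyramid and the simplex. The wedges over a square at the empty face and at an
edge are the cube and the prism.
\end{example}

Recall that adjacent vertices $u,v$ are twins if exactly one facet $A$ contains $u$
but not $v$, and exactly one facet $B$ contains $v$ but not $u$. Dually, $P^\circ$ has
twins exactly when two adjacent facets of $P$ are both pyramids over their
intersection.

\begin{lemma}[Twin Lemma]\label{lem:twin}
A psd-minimal polytope $P$ of dimension at least three with twins as above is
combinatorially equivalent to $W(A,A\cap B)$.
\end{lemma}

\begin{proof}
Call an oriented edge $uv$ \emph{vertical} if $A$ is the only facet containing $u$ but
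not $v$, and $B$ is the only facet containing $v$ but not $u$. By hypothesis there is
such an edge.

Let $uv$ be vertical. The corresponding vertex of $P/u$ lies on every facet except
$A/u$, so $P/u$ is a pyramid with that apex and base $A/u$. Hence every neighbor
$u'\ne v$ of $u$ lies in $A$, and the edges $uv$ and $uu'$ lie in a common $2$-face.
Likewise every neighbor of $v$ other than $u$ lies in $B$. If the $2$-face is a
triangle, then $u'$ is a neighbor of $v$, and so $u'\in B$. Otherwise it is a square
$uvv'u'$, and $u'v'$ is vertical by \eqref{eq:parallel}.

Thus the property of starting a vertical edge passes from a vertex to all its
neighbors outside $B$. The vertices outside $B$ induce a connected graph, because from
each of them a path of increasing distance from the hyperplane of $B$ leads to the
face where that distance is largest. So every vertex outside $B$ lies in $A$ and
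starts a vertical edge, which is its only edge leaving $A$. Symmetrically, every vertex
outside $A$ lies in $B$ and ends exactly one vertical edge.

Send each vertex $u$ of $A$ to $(u,0)$, and the end of each vertical edge $uv$ to
$(u,h(u))$. This is a bijection from the vertices of $P$ to those of
$W=W(A,A\cap B)$. It takes $A$ and $B$ to the bottom and the top. Any other facet $G$
contains both or neither of the ends of each vertical edge, so it goes to the face of
$W$ over $G\cap A$. Every side facet of $W$ arises in this way. Thus facets of $P$ go
to proper faces of $W$, and all facets of $W$ occur. Since no facet of $P$ contains
another, the facets of $P$ and $W$ correspond bijectively.
\end{proof}

\subsection{Psd-minimal $3$-polytopes}

As a first application we recover the list of combinatorial types found in \cite{GRT}.

\begin{proposition}\label{prop:three}
A psd-minimal $3$-polytope is a simplex, square pyramid, prism, cube, bisimplex or
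octahedron.
\end{proposition}

\begin{proof}
The list is closed under duality. If neither the polytope nor its polar has a square
facet, then it is simple and simplicial, hence a simplex. So assume that it has a
square facet. No facet meets this square in a single vertex, so its vertices have
degree three, and the ends of any of its edges are twins. By Lemma~\ref{lem:twin} the
polytope is a wedge over a triangle or a square. Corollary~\ref{cor:parity}(a) excludes
the wedge over a square at a vertex, and Example~\ref{ex:polygons} lists the others.
\end{proof}

\subsection{Psd-minimal $4$-polytopes with a square face}

\begin{proposition}\label{prop:square}
If a psd-minimal $4$-polytope $P$ has a square face, then $P$ or $P^\circ$ has twins.
\end{proposition}

\begin{proof}
If both facets containing the square are pyramids over it, then $P^\circ$ has twins.
Otherwise one of them, $F$, is a prism or a cube. Choose an edge $uv$ lying on two
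squares of $F$. By \eqref{eq:parallel}, a facet of $P$ that contains $u$ but not $v$
contains the other two neighbors of $u$ in $F$, and hence the third $2$-face of $F$ at
$u$. Exactly one facet other than $F$ contains that $2$-face. The same argument applies
at $v$, so $u$ and $v$ are twins.
\end{proof}

\section{Psd-minimal $4$-polytopes without twins}\label{sec:notwins}

The \emph{hypersimplex} is the $4$-polytope
$\conv\{e_i+e_j:1\le i<j\le5\}\subset\RR^5$. We name its vertices by the unordered
pairs $ij$. For each $i$, the four pairs containing $i$ form a simplex facet, and the
six pairs avoiding $i$ form an octahedral facet in which disjoint pairs are opposite.
These ten are all of its facets.

\begin{proposition}\label{prop:hyper}
Let $P$ be a psd-minimal $4$-polytope such that neither $P$ nor $P^\circ$ has twins.
Then $P$ or $P^\circ$ is combinatorially equivalent to the hypersimplex.
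\end{proposition}

The proof occupies this section. By Proposition~\ref{prop:square}, applied to $P$ and
to $P^\circ$, every $2$-face of $P$ is a triangle, and every edge lies in exactly three
triangles and three facets. By Proposition~\ref{prop:three}, the facets are simplices,
bisimplices or octahedra. Dually, the vertex figures are simplices, prisms or cubes. No
two simplex facets share a triangle, since $P^\circ$ has no twins.

Fix a facet $F$. Each edge $e$ of $F$ lies in exactly one triangle not contained in
$F$. We call the third vertex $m(e)\notin F$ of that triangle the \emph{label} of $e$.
The facet adjacent to $F$ along a triangle $T$ contains the labels of the three edges
of $T$. If these labels are equal, that facet is a simplex, because its boundary
contains the boundary of a tetrahedron.

For a vertex $v$ of $F$, identify the vertices of $P/v$ with the neighbors of $v$. Then
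$m(vw)$ is the unique vertex of $P/v$ that is adjacent to $w$ and lies outside the facet
$F/v$. Looking at a simplex and a prism gives two rules.
\begin{enumerate}
\item[(R3)] Let $v$ have degree three in $F$. Then the three labels at $v$ are either
all equal, or they are distinct and are precisely the neighbors of $v$ in some other
facet.
\item[(R4)] Let $v$ have degree four in $F$, and suppose that $P/v$ is not a cube. Then
the labels at $v$ form the cyclic sequence $p,p,q,q$ for some $p\ne q$.
\end{enumerate}

\subsection{Finding an octahedron}

Suppose that neither $P$ nor $P^\circ$ has an octahedral facet. Then no vertex figure
is a cube, and some facet $F$ is a bisimplex. Let $u,w$ be its apexes and $a,b,c$ its
equatorial vertices, and put $a'=m(bc)$, $b'=m(ca)$ and $c'=m(ab)$. At an equatorial
vertex the two equatorial edges are opposite. So (R4) shows that $a',b',c'$ are
distinct and that
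\[
m(ua)\in\{b',c'\},\qquad m(ub)\in\{c',a'\},\qquad m(uc)\in\{a',b'\}.
\]
These three labels cannot all be equal. By (R3), there is a facet $G\neq F$ in which the
neighbors of $u$ are $a',b',c'$. There is likewise such a facet $G'$ for $w$, and
$G\ne G'$ because $F$ is the only facet containing both $u$ and $w$. Hence $G\cap G'$ is
the triangle $a'b'c'$. Together with the three triangles at $u$, it closes up the
boundary of $G$. So $G$ is a simplex, and so is $G'$. This is impossible, as they share
a triangle.

Replacing $P$ by $P^\circ$ if necessary, we may therefore take $F$ to be an octahedral
facet $O$.

\subsection{Labeling the octahedron}

If a vertex $v$ of $O$ had a cube as its vertex figure, the facet of that cube opposite
to $O/v$ would give a facet of $P$ meeting $O$ only in $v$. This contradicts
Lemma~\ref{lem:oct}(a), so (R4) applies at every vertex of $O$.

Color the triangles of $O$ black and white so that adjacent triangles differ. At each
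vertex $v$, exactly two triangles have equal labels on their two edges at $v$. They are
opposite at $v$, so they have the same color, and we give this color to $v$. If two
vertices of a triangle have the color of that triangle, then its three labels are equal,
and so the third vertex has that color too.

We may assume that at least three vertices are black. Two of them are adjacent, so some
black triangle $x_1x_2x_3$ has only black vertices. Let $y_i$ be opposite to $x_i$. The
other black triangles are the $x_iy_jy_k$ with $\{i,j,k\}=\{1,2,3\}$. Thus if one $y_j$
is black, all of them are. This leaves two cases.

\subsection{All vertices are black}

Let $T_1,\dots,T_4$ be the black triangles, and name the vertex $T_i\cap T_j$ by the
pair $ij$. The edges of $T_i$ have a common label, which we name $i5$. These four labels
are distinct by (R4). The facet adjacent to $O$ along $T_i$ is the simplex on the pairs
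containing $i$.

The white triangles are the $\{ij,ik,jk\}$. The facet adjacent to $O$ along such a
triangle also contains $i5,j5,k5$, so it is an octahedron. In it $ij$ is adjacent to
$ik,jk,i5,j5$, so disjoint pairs are opposite. In particular, any three of $15,25,35,45$
form a triangle of $P$. Two triangles with a common edge lie in a common facet, since
that edge lies in only three triangles. Hence some facet contains $15,25,35,45$. It
contains the four triangles on these vertices, so it is a simplex.

We have found ten facets that fit together as the facets of the hypersimplex do. Each
triangle of one of them lies in a second one, and the adjacency graph of the facets of
$P$ is connected. So there are no other facets, and $P$ is the hypersimplex.

\subsection{The $x_i$ are black and the $y_i$ are white}\label{sec:mixed}

The edges of $x_1x_2x_3$ have a common label $p$, and those of the white triangle
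$y_1y_2y_3$ have a common label $q$. The other six edges form a hexagon, and by (R4) they
have a common label $c\ne p,q$. In the notation of Lemma~\ref{lem:oct}, it follows that
$p\in F_I$ for $|I|\le1$, that $q\in F_I$ for $|I|\ge2$, and that $c\in F_I$ for
$|I|=1,2$. The facets $F_\emptyset$ and $F_{123}$ are the simplices $x_1x_2x_3p$ and
$y_1y_2y_3q$, so they miss $c$.

Take a root $M$ containing \eqref{eq:oct}, and scale the rows $c,p,q$ to have entry $1$
in column $O$. Let $\alpha,\beta\ne0$ be the entries of $c$ in the columns $F_\emptyset$
and $F_{123}$. We claim that the rows of $M$ satisfy
\begin{equation}\label{eq:pq}
p=c+\alpha\,(x_2+x_3-y_1),\qquad q=c+\beta\,(y_2+r^{-1}y_3-x_1).
\end{equation}
The first relation holds in the five columns $O,F_\emptyset,F_1,F_2,F_3$, and the second
in the five columns $O,F_{12},F_{13},F_{23},F_{123}$. Each set of columns is linearly
independent: its last four members are independent in \eqref{eq:oct}, and the nonzero
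column $O$ vanishes on those six rows. Since $M$ has rank five, \eqref{eq:pq} follows.

The same argument gives \eqref{eq:pq} for the rows of $M^{\circ2}$, with
$\alpha^2,\beta^2,r^2$ in place of $\alpha,\beta,r$. Comparing the entries $(p,F_{123})$
and $(q,F_\emptyset)$ of the two matrices, we get
\begin{align*}
(\beta+\alpha+\alpha r)^2&=\beta^2+\alpha^2+\alpha^2r^2,\\
(\alpha+\beta+\beta/r)^2&=\alpha^2+\beta^2+\beta^2/r^2 .
\end{align*}
These reduce to $\beta(1+r)+\alpha r=0$ and $\alpha(1+r)+\beta=0$. Eliminating $\beta$
gives $r^2+r+1=0$, which has no real solution. So this case does not occur, and
Proposition~\ref{prop:hyper} is proved. \qed

\begin{remark}\label{rem:nine}
The labeling of Section~\ref{sec:mixed} does occur in a convex polytope, namely
\[
\conv\{\pm2e_1,\ \pm2e_2,\ \pm2e_3,\ 2e_4,\ e_4\pm(e_1+e_2+e_3)\}.
\]
This is the nine-vertex $2$-simple, $2$-simplicial polytope of Paffenholz and Werner
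\cite{PW}. Its facets are an octahedron, two simplices and six bisimplices, and they meet
as allowed by \cite[Proposition~3.5]{GPRT}. It is stated in \cite[Section~4.3]{GPRT} that
an octahedron with an adjacent bisimplex yields no valid diagram, but this polytope
appears to yield one. The computation above shows that the list of classes is unaffected.
\end{remark}

\section{The $31$ combinatorial classes}\label{sec:classes}

By Lemma~\ref{lem:twin} and Proposition~\ref{prop:hyper}, every psd-minimal $4$-polytope
is, up to duality, a wedge over a $3$-polytope or the hypersimplex. The hypersimplex has
a $0/1$ slack matrix, which is itself a root. It remains to treat the wedges and to
count.

\subsection{Psd-minimal wedges}

\begin{proposition}\label{prop:list}
Let $Q$ be a $3$-polytope. The combinatorial class of $W(Q,E)$ contains a psd-minimal
polytope if and only if it is one of the sixteen wedges in Table~\ref{table:list}.
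\end{proposition}

\begin{table}[ht]
\begin{tabular}{l|l|c|c|c}
$Q$ & $E$ & $(f_0,f_3)$ & Class & Dual\\ \hline
simplex & empty & $(8,6)$ & 4 & 5\\
 & vertex & $(7,6)$ & 8 & 9\\
 & edge & $(6,6)$ & 2 & self\\
 & triangle & $(5,5)$ & 1 & self\\ \hline
square pyramid & empty & $(10,7)$ & 20 & 21\\
 & apex & $(9,7)$ & 16 & 17\\
 & base edge & $(8,7)$ & 10 & 11\\ \hline
prism & empty & $(12,7)$ & 28 & 29\\
 & triangle & $(9,6)$ & 6 & 7\\ \hline
cube & empty & $(16,8)$ & 30 & 31\\ \hline
octahedron & empty & $(12,10)$ & 27 & 26\\
 & triangle & $(9,9)$ & 23 & 22\\ \hline
bisimplex & empty & $(10,8)$ & 14 & 15\\
 & apex & $(9,8)$ & 12 & 13\\
 & equatorial vertex & $(9,8)$ & 18 & 19\\
 & triangle & $(7,7)$ & 3 & self\\ \hline
\multicolumn{2}{l|}{hypersimplex} & $(10,10)$ & 25 & 24
\end{tabular}
\medskip
\caption{The sixteen wedges $W(Q,E)$ and the hypersimplex, with their numbers of vertices
and facets. The last two columns give, for comparison, the numbering of
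\cite[Table~1]{GPRT}.}\label{table:list}
\end{table}

\begin{proof}
\emph{Necessity.} The bottom facet $Q$ is one of the six polytopes of
Proposition~\ref{prop:three}, and the top facet meets it in $E$. If $E$ is a vertex, then
it lies on no square of $Q$ and $Q$ is not an octahedron, by
Corollary~\ref{cor:parity}(a) and Lemma~\ref{lem:oct}(a).

If $E$ is an edge, then it lies in the top, the bottom and two side facets. A vertex of
$Q$ outside $E$ lies in the bottom but not the top, so by Corollary~\ref{cor:parity}(b) it
lies in one of these side facets. Thus the two facets of $Q$ at $E$ cover all vertices of
$Q$. So $E$ is an edge of a simplex, a base edge of a square pyramid, or an edge between
two squares of a prism.

Allowing $E$ also to be empty or any facet, we obtain the sixteen pairs of the table and
five more. These five give no new class. Indeed, writing $\pyr$ for the pyramid
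construction, the definition of a wedge gives
\begin{gather*}
W(R\times[0,1],D\times[0,1])\cong W(R,D)\times[0,1],\\
W(\pyr R,\pyr D)\cong\pyr W(R,D),\qquad W(\pyr R,R)\cong\pyr\pyr R,
\end{gather*}
where $\pyr\emptyset$ is the apex. Combine these with Example~\ref{ex:polygons}. The
pairs (prism, square), (prism, edge) and (cube, square) give the products of a segment
with a simplex, a square pyramid and a prism, which are in the table. The pairs (square
pyramid, triangle) and (square pyramid, square) give the pyramids over a prism and over a
square pyramid, as do (simplex, vertex) and (simplex, edge).

\emph{Sufficiency.} Suppose that $Q$ has a $0/1$ slack matrix $S$, and that $g$ is a
vector vanishing exactly on the vertices of $E$ such that both $g$ and $g^{\circ2}$ lie in
the column space of $S$. Up to the row scaling of $S$, the vector $g^{\circ2}$ lists the
values of an affine function $h$, which we use to define $W(Q,E)$. The matrix
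\[
\begin{bmatrix} S&0&g\\ S&g&0\end{bmatrix}
\]
has rank at most five, since the sum of its last two columns is in the span of the others.
Delete the second copy of the row of each vertex of $E$, and the column of $E$ if $E$ is a
facet. The entrywise square of what remains is a slack matrix of $W(Q,E)$. By
Lemma~\ref{lem:rank} we have found a root.

The regular simplex, cube and octahedron, the right prism, and the pyramid over a regular
square have $0/1$ slack matrices without any row scaling. For these it suffices to take for
$g$ an affine function with values $0$ and $1$ on the vertices. If $E$ is empty we take the
constant $1$, and if $E$ is a facet we take its column. For the apex or a base edge of the
pyramid, the remaining vertices form a facet, and we take $1$ minus its column. On the
vertices of a simplex every function is affine.

Finally, let $Q$ be a bisimplex with apexes $u,w$ and equator $a,b,c$. A point inside $Q$ is
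a convex combination of $u,w$ and also of $a,b,c$, with positive coefficients. Scale the
rows of the slack matrix by these coefficients. The column space becomes the hyperplane
\[
g_u+g_w=g_a+g_b+g_c .
\]
Each facet misses one apex and one equatorial vertex, so each column has two equal nonzero
entries, which we scale to $1$. For $E$ empty, an apex, an equatorial vertex and a triangle,
take $(g_u,g_w;g_a,g_b,g_c)$ to be
\[
(5,8;2,2,9),\qquad(0,3;2,2,-1),\qquad(1,1;0,1,1),\qquad(0,1;0,0,1),
\]
respectively. These vectors and their entrywise squares lie in the hyperplane.
\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have shown that the classes are the seventeen rows of Table~\ref{table:list} and their
duals. The wedge $W(Q,E)$ has $f_0=2f_0(Q)-f_0(E)$ vertices. It has $f_3=f_2(Q)+1$ facets if
$E$ is a facet, and $f_3=f_2(Q)+2$ otherwise. The pairs $(f_0,f_3)$ distinguish all rows
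except the two marked $(9,8)$. These have three and two prism facets, one over each triangle
of $Q$ that misses $E$. So the seventeen classes are distinct.

Every row has $f_0\ge f_3$. Hence the dual of a row can appear in the table only if
$f_0=f_3$, and then only as that same row. The rows $(9,9)$ and $(10,10)$ are not self-dual:
each has a facet with six vertices, while each of its vertices lies on five facets. The rows
$(5,5)$ and $(6,6)$ are the simplex and the twofold pyramid over a square, which are
self-dual. In the row $(7,7)$, with $E=uab$, the side facets over $uac$ and $ubc$ are
simplices sharing a triangle. So the polar has twins and is a psd-minimal wedge with seven
vertices and seven facets. By Proposition~\ref{prop:list} it belongs to the same row.

Thus exactly three rows are self-dual, and there are $2\cdot17-3=31$ classes.
\end{proof}

\section{Open questions}

The Twin Lemma holds in every dimension $d\ge3$, whereas Proposition~\ref{prop:square} uses
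the short list of psd-minimal $3$-polytopes. Extending the method to the next dimension
would require an answer to the following question.

\begin{problem}
For which psd-minimal $5$-polytopes $P$ does neither $P$ nor $P^\circ$ have twins?
\end{problem}

\end{document}
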